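# Schrödinger eigenfunctions for a particle on the torus have no closed form

Claude

*Autonomous unpublished manuscript*

## Abstract

It is proved that on every ring torus no nonconstant free-particle eigenfunction can be built from generalized hypergeometric, Mathieu or confluent Heun functions by algebraic operations, differentiation, integration, composition and inversion. For every azimuthal number the eigenfunctions have series governed by a three-term recursion, and three terms is the minimum possible.

## Introduction.

A free particle on a ring is described by exponentials, and one on a sphere by Legendre functions. For a torus with radii $R>a>0$, Encinosa and Etemadi [1] solved

$$-\tfrac12\nabla^2\Psi=E\Psi \tag{1}$$

by Fourier series. Their recursion has three terms when the azimuthal number $m$ is zero and five terms otherwise. They knew of no closed forms, and left open whether the eigenfunctions can be expressed through the functions of the standard references.

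The strongest negative result we know is that of Schulze-Halberg [2], who excluded Liouvillian solutions for the polar states. Liouvillian functions are those built from algebraic functions, exponentials and integrals. He also treated solvable cases on the degenerate and spindle tori [3], and Volkmer [4] studied the spectrum as a periodic Sturm–Liouville problem. Excluding Liouvillian solutions does not answer the question of [1], since even the Bessel function $J_0$ is not Liouvillian. The separated equation is of Heun type [5], and some Heun equations do reduce to the Gauss equation. The classification in [6] concerns rational substitutions, which are only a small part of what a closed formula might involve.

Here we answer the question for every ratio of the radii, every $m$ and every level. Call a differential equation *tabulated* if it has one of the forms

$$t\prod_{i=1}^{n_1}\Big(t\frac{d}{dt}+p_i\Big)y=\prod_{j=1}^{n_2}\Big(t\frac{d}{dt}+q_j\Big)y,\qquad p_i,q_j\in\mathbb C, \tag{2a}$$

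$$y''=Q(t)y,\qquad Q\in\mathbb C(t),\ \text{ with an irregular singular point on }\mathbb P^1. \tag{2b}$$

Let $\mathcal C$ be the smallest class of functions, each meromorphic on some disc, with these properties:

* It contains the constants, the identity and all solutions of tabulated equations.
* It is closed under restriction, field operations, solution of polynomial equations, differentiation, indefinite integration, composition and functional inversion, wherever these are defined.

Members of $\mathcal C$ will be called *closed forms*. They include all Liouvillian functions and every ${}_pF_q$ and Meijer $G$-function, hence the Bessel, Legendre and Whittaker functions. They also include the Mathieu, spheroidal and confluent Heun functions and, by inversion, the elliptic and modular functions. Parameters may take any fixed complex values.

We show that the polar factor of a nonconstant eigenfunction never lies in $\mathcal C$. The proof first reduces an arbitrary closed form to the Gauss equation. This step adapts the differential-form method of Ax [7] and of Blázquez-Sanz, Casale, Freitag and Nagloo [8], together with Katz's rigidity count [9]. Galois-theoretic obstructions to hypergeometric expressions were used for other purposes in [10]. The main step is then to show that periodicity on the torus is incompatible with such a reduction.

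## Solution Method.

Use the coordinates $(\theta,\phi)$ of [1], in which $ds^2=a^2d\theta^2+(R+a\sin\theta)^2d\phi^2$. Put

$$b=\frac Ra>1,\qquad \vartheta=\theta-\frac\pi2,\qquad r=b+\cos\vartheta,\qquad \beta=2Ea^2 .$$

For $\Psi=\psi(\vartheta)e^{im\phi}$ with $m\in\mathbb Z$, equation (1) becomes

$$\psi''+\frac{r'}{r}\psi'+\Big(\beta-\frac{m^2}{r^2}\Big)\psi=0. \tag{3}$$

We call $\beta$ an eigenvalue if (3) has a nonzero $2\pi$-periodic solution. Except for constant $\Psi$, eigenvalues are positive. Define the real numbers

$$\mu=\frac{m}{\sqrt{b^2-1}},\qquad k=\sqrt{\beta+\tfrac14}.$$

### The series

The five-term recursion can be shortened by extracting a local exponent, a classical device for Heun and Ince equations.

**Proposition 1.** *Every periodic solution of (3) is a series $\psi=r^{i\mu}\sum_{n\in\mathbb Z}d_ne^{in\vartheta}$ with*

$$A^+_{n-1}d_{n-1}+2b(\beta-\mu^2-n^2)d_n+A^-_nd_{n+1}=0,\qquad A_n^\pm=\beta-(n\pm i\mu)(n+1\pm i\mu). \tag{4}$$

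*The determinant of (4), truncated to $|n|\le N$, has only real roots in $\beta$. Its $j$-th root decreases to the $j$-th eigenvalue, with error $O(e^{-2\tau N})$ for every $\tau<\operatorname{arccosh}b$.*

*Proof.* Substitute $\psi=r^{i\mu}y$ in (3), multiply by $r^{1-i\mu}$, and use $m^2=\mu^2(b^2-1)$. This gives

$$ry''-(1+2i\mu)\sin\vartheta\;y'+\big[b(\beta-\mu^2)+(\beta+\mu^2-i\mu)\cos\vartheta\big]y=0,$$

whose Fourier coefficients yield (4). Since $|r^{i\mu}|=1$, the truncated system is the Rayleigh–Ritz system in $L^2(r\,d\vartheta)$ for the trial functions $r^{i\mu}e^{in\vartheta}$. Reality and monotonicity of the roots follow.

The function $y$ is periodic and holomorphic for $|\operatorname{Im}\vartheta|<\operatorname{arccosh}b$. Truncating its series therefore gives an $H^1$ error $O(e^{-\tau N})$. The Ritz eigenvalue error is quadratic in this error [11]. ∎

### The monodromy at an eigenvalue

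With $x=\cos\vartheta$, equation (3) reads

$$\psi_{xx}+\Big[\frac{x}{x^2-1}+\frac1{x+b}\Big]\psi_x+\frac1{x^2-1}\Big[\frac{m^2}{(x+b)^2}-\beta\Big]\psi=0. \tag{5}$$

This equation is Fuchsian. Its exponents are $0,\frac12$ at $x=\pm1$ and $\pm i\mu$ at $x=-b$. At infinity the leading powers are $x^{-1/2\pm k}$.

Let $\rho$ be its monodromy representation in $PGL_2=PGL_2(\mathbb C)$. Let $J_+,J_-,M$ be the images of standard loops around $1,-1,-b$, and put $T=J_+J_-$. A representation in $PGL_2$ is called *dense* if its image is Zariski dense.

**Lemma 2.** *Let $\beta>0$ be an eigenvalue. Then $J_+$ and $J_-$ are distinct involutions with a common fixed point, so $T$ is parabolic. This point is not fixed by $M$, and $\rho$ is dense.*

*Proof.* Continuation around $1$ and $-1$ sends $\psi(\vartheta)$ to $\psi(-\vartheta)$ and $\psi(2\pi-\vartheta)$ respectively. Thus $J_\pm$ are involutions and $T$ is translation by a period. There is an eigenfunction of definite parity, and it gives a common fixed point.

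We claim that no nonzero periodic solution is an eigenvector of the monodromy at $-b$. Such a solution is unchanged around $[-1,1]$, so its multiplier at $-b$ equals its multiplier along a large circle. These multipliers are $e^{\pm2\pi\mu}$ and $-e^{\pm2\pi ik}$. Hence $\mu=0$ and $\beta=s(s+1)$ for an integer $s\ge1$.

No number $s(s+1)$ lies strictly between $n(n-1)$ and $n(n+1)$. So in (4) the numbers $A^+_{n-1}$ and $A^-_n$ never have opposite signs, and their sum is $2(\beta-n^2)\neq0$. It follows that $|d_n|\le b^{-1}\sup_j|d_j|$ for all $n$. Thus all $d_n$ vanish, which proves the claim.

If $T$ were trivial, every solution would be periodic, including an eigenvector at $-b$. Therefore $J_+\ne J_-$. Finally, $T$ and $MTM^{-1}$ are parabolic with different fixed points, so they generate a Zariski dense group. ∎

We regard representations as local systems on compact curves with finitely many points removed, and remove further points when convenient. Three standard facts will be used.

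**(A)** *Dense local systems that become isomorphic on a finite cover are isomorphic.* Indeed, after conjugation $\rho_1$ and $\rho_2$ agree on a normal subgroup of finite index, whose image is still dense. Each $\rho_2(\gamma)^{-1}\rho_1(\gamma)$ centralizes that image and so is trivial.

**(B)** Write the eigenvalue ratio of the local monodromy at $p$ as $e^{2\pi i\delta(p)}$. The *exponent difference* $\delta(p)$ is defined up to sign and integers. Under pull-back it is multiplied by the ramification index. For $\rho$ its values at $1,-1,-b,\infty$ are $\frac12,\frac12,2i\mu,2k$.

**(C)** Let $\mathcal V$ be a local system of rank $n$ on a punctured curve of genus $g$, and let $j$ be the inclusion into the compact curve. Then [9]

$$\chi(j_*\mathcal V)=(2-2g)n-\sum_p\big(n-\dim\mathcal V^{M_p}\big), \tag{6}$$

where $M_p$ is the local monodromy. Suppose $\sigma$ is dense and has nontrivial local monodromy at exactly $\nu$ points. Its three-dimensional adjoint system is irreducible, so (6) gives

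$$h(\sigma):=\dim H^1(j_*\operatorname{Ad}\sigma)=6g-6+2\nu. \tag{7}$$

For a finite map $p$ we have $h(p^*\sigma)\ge h(\sigma)$, because $\operatorname{Ad}\sigma$ is a direct summand of $p_*p^*\operatorname{Ad}\sigma$.

Call a representation $\rho$ on the punctured $x$-sphere *commensurable* with a representation $\sigma:\pi_1(\mathbb P^1\setminus\{0,1,\infty\})\to PGL_2$ if there are a compact connected Riemann surface $Y$ and nonconstant maps $x,t:Y\to\mathbb P^1$ with

$$x^*\rho\cong t^*\sigma \tag{8}$$

off a finite set. We may always replace $Y$ by a finite cover.

### Reduction of a closed form to the Gauss equation

**Lemma 3.** *Suppose $\rho$ is dense and a nonzero solution of (3) lies in $\mathcal C$. Then (8) holds for some $\sigma$.*

*Proof. Step 1: a field that records the formula.* Let $K\ne\mathbb C$ be a finitely generated field of meromorphic functions on a disc. Let $\Omega$ be its space of Kähler differentials over $\mathbb C$. Let $\Omega_0\subset\Omega$ consist of the forms that vanish when evaluated as differentials on the disc.

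Write tabulated equations as systems $Y'=A(t)Y$. Consider matrices of forms

$$\omega_i=Y_i^{-1}\big(dY_i-A_i(t_i)Y_i\,dt_i\big), \tag{9}$$

where $A_i$ is tabulated, $t_i\in K$ is nonconstant, and $Y_i$ is invertible over $K$. Flatness gives $d\omega_i=-\omega_i\wedge\omega_i$.

Call $K$ *admissible* if $\Omega_0$ has codimension one and is spanned by the entries of finitely many $\omega_i$ together with forms $\eta_1,\dots,\eta_l$ satisfying

$$d\eta_j\in\Omega\wedge I_{j-1}. \tag{10}$$

Here $I_0$ is the $K$-span of the entries of the $\omega_i$, and $I_j=I_{j-1}+K\eta_j$. In an admissible field $\Omega=\Omega_0\oplus K\,dg$ for each nonconstant $g\in K$. Hence $f'/g'\in K$ for every $f\in K$.

We claim that for $f\in\mathcal C$, every disc in the domain of $f$ contains a disc on which $f$ and the coordinate $z$ lie in an admissible field. This holds for the generators of $\mathcal C$, since $\mathbb C(z)$ and $\mathbb C(z,Y)$ are admissible when $Y$ is a tabulated fundamental matrix. Admissibility is preserved by the following operations:

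* restriction, finite extension, and pull-back by a nonconstant holomorphic map of discs;
* the compositum of two admissible fields sharing a nonconstant element $g$, since the two lists of forms together with $dg$ span $\Omega$;
* adjoining $y=\int f\,dz$ with $f,z\in K$, since $\eta=dy-f\,dz$ satisfies $d\eta=dz\wedge(df-f'dz)$.

For a composition $f\circ g$ with $g$ nonconstant, pull back the field of $f$ by $g$ and join it to the field of $g$. For $f^{-1}$, pull back the field of $f$ by $f^{-1}$. The claim follows by induction.

Now take $x$ as coordinate, noting that $\arccos\in\mathcal C$. The function $u=(x^2-1)^{1/4}(x+b)^{1/2}\psi$ solves the normal form of (5), and $u\int u^{-2}dx$ is a second solution. So some admissible $K$ contains $x$ and a fundamental matrix $Z\in SL_2(K)$ of the corresponding system $Z'=B(x)Z$. Put

$$\omega=Z^{-1}\big(dZ-B(x)Z\,dx\big)\in\mathfrak{sl}_2\otimes\Omega_0 .$$

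The differential Galois group contains the monodromy group, and its dimension is the transcendence degree of $\mathbb C(x,Z)$ over $\mathbb C(x)$ [12]. By density this degree is $3$. Hence the three components of $\omega$ are linearly independent over $K$.

*Step 2: removing the integrations.* Let $W$ and $V_i$ be the $\mathbb C$-spans of the entries of $\omega$ and $\omega_i$, and let $V=\sum V_i$. Let $L=\iota_Dd+d\iota_D$ be the Lie derivative along $D=d/dx$. The flatness equations show that $L$ kills $W$ and $V$. By (10), $L\eta_j\in I_{j-1}$. Thus each $I_j$ is $L$-stable, and also $dI_j\subset\Omega\wedge I_j$.

For any $\mathbb C$-subspace $U\subset\ker L$, the map $K\otimes U\to\Omega$ is injective, and every nonzero $L$-stable $K$-subspace of $KU$ contains a nonzero element of $U$. To see this, take a shortest relation, respectively a shortest element, in a basis of $U$. Normalize one coefficient to $1$ and apply $L$.

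Let $j$ be least with $KW\cap I_j\ne0$, and suppose $j\ge1$. Choose $0\ne w\in W\cap I_j$ and write $w=c\eta_j+\xi$ with $\xi\in I_{j-1}$. Since $\eta_j\notin I_{j-1}$, the equation $Lw=0$ gives $Dc=0$, so $c\in\mathbb C$. Hence $dw\in\Omega\wedge I_{j-1}$.

However, $d\omega=-\omega\wedge\omega$ makes $d:W\to\Lambda^2W$ injective, because $\mathfrak{sl}_2$ is perfect. Also $\Lambda^2_K(KW)$ injects into $\Lambda^2_K(\Omega/I_{j-1})$ by the choice of $j$. This is a contradiction. Therefore $j=0$, and $W\cap V\neq0$.

*Step 3: isolating one tabulated equation.* Each of the spaces $U=W,\ V_i,\ V,\ W\cap V$ satisfies $dU\subset\Lambda^2U$. Their duals are therefore Lie algebras, and inclusions dualize to surjective homomorphisms. Evaluation on $\omega$ and $\omega_i$ identifies $W^*$ with $\mathfrak{sl}_2$, and $V_i^*$ with a matrix Lie algebra $\mathfrak g_i$ in which $\omega_i$ takes its values.

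Since $\mathfrak{sl}_2$ is simple, $W\cap V=W$. The kernels $\mathfrak k_i$ of $V^*\to V_i^*$ are ideals with zero intersection. If all of them mapped onto $W^*$, so would $[\mathfrak k_1,[\mathfrak k_2,\dots]]\subset\bigcap\mathfrak k_i=0$. So some $\mathfrak k_i$ maps to zero. This gives a surjection $\mathfrak g_i\to\mathfrak{sl}_2$ carrying $\omega_i$ to $\omega$.

Let $H$ be the corresponding tabulated system and put $t=t_i$. By (9), the connection $d+\operatorname{ad}\omega_i$ on all matrices is gauge equivalent to $t^*\operatorname{End}H$. It has $d+\operatorname{ad}\omega$ as a subquotient.

Choose a smooth variety with function field $K$ on which all these data are regular. Restrict to a smooth irreducible curve $C$ on which $x$ and $t$ are nonconstant. On $C$, the pull-back $\mathcal A$ of the adjoint connection of (5) is a subquotient of $t^*\operatorname{End}H$. The connection $\mathcal A$ has rank three, regular singularities and irreducible monodromy.

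*Step 4: reduction to three points.* If $H$ has type (2b), then $\operatorname{End}H=1\oplus\operatorname{Sym}^2H$, so $\mathcal A\cong t^*\operatorname{Sym}^2H$. The squares of all solutions of (2b) would then have moderate growth at the irregular point, which is impossible.

So $H$ has type (2a). It is nonsingular outside $0,1,\infty$, and its monodromy at $1$ satisfies $\operatorname{rank}(M_1-1)\le1$ [13]. At most one composition factor of its local system has $M_1\ne1$. The others have cyclic monodromy and hence rank one.

Since $\mathcal A$ is irreducible, there is exactly one factor $F$ of rank $n\ge2$. Moreover $\mathcal A$ is a subquotient of the pull-back of $\operatorname{End}F$, or of a rank-one twist of $F$ or its dual. Because $\mathcal A\subset\operatorname{End}\mathcal A$, it is in every case a subquotient of $t^*\operatorname{End}F$.

On $F$, the centralizer of $M_1$ has dimension $(n-1)^2+1$. Those of $M_0$ and $M_\infty$ have dimension at least $n$. Formula (6) gives $\chi(j_*\operatorname{End}F)\ge2$. By Schur's lemma $H^0$ and $H^2$ have dimension one, so

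$$H^1(j_*\operatorname{End}F)=0. \tag{11}$$

Let $\Pi=\pi_1(\mathbb P^1\setminus\{0,1,\infty\})$, and let $G$ be its Zariski closure in $GL(F)$. This group is reductive. The subgroup $\Pi'=t_*\pi_1(C)$ has finite index, and its Zariski closure acts on the subquotient $\mathcal A$ through a surjection onto $PGL_2$. The kernel of the induced map $\operatorname{Lie}G\to\mathfrak{sl}_2$ has a unique complementary simple ideal $\mathfrak s$, and $\mathfrak s\cong\mathcal A$ as a $\Pi'$-module.

Let $\Pi''\supset\Pi'$ be the stabilizer of $\mathfrak s$ in $\Pi$, and let $X$ be the associated compact cover of the $t$-sphere. The action on $\mathfrak s$ is a dense representation $\sigma:\Pi''\to\operatorname{Aut}\mathfrak s\cong PGL_2$. Its pull-back to $C$ is $x^*\rho$.

The conjugates of $\mathfrak s$ are independent ideals. They span the representation of $\Pi$ induced from $\operatorname{Ad}\sigma$, which is thus a direct summand of the semisimple module $\operatorname{End}F$. By (11), $h(\sigma)=0$. By (7), either $(g,\nu)=(1,0)$ or $(g,\nu)=(0,3)$. The first case has abelian monodromy and is excluded. So $X$ is a sphere on which $\sigma$ has three singular points, and the map $C\to X$ gives (8). ∎

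### Two obstructions

**Lemma 4.** *Let $\rho'$ be any dense representation on a punctured sphere whose image contains two distinct involutions $J_\pm$ with a common fixed point. Then $\rho'$ is not commensurable with any $\sigma$ whose three exponent differences are real.*

*Proof.* Suppose it is. Then $\sigma$ is dense, and its image contains a conjugate of a power of the parabolic element $T=J_+J_-$.

Lift the three generators of $\sigma$ to $SL_2$ with product $1$ and traces $-2\cos\pi\delta_i$, where $0\le\delta_i\le1$. Changing two signs replaces two of the $\delta_i$ by $1-\delta_i$. Choose the lifts with $\sum\delta_i$ least, so that $\delta_i+\delta_j\le1$ for $i\neq j$.

An irreducible triple is determined up to conjugacy by its traces. Hence $\sigma$ is the monodromy of the Schwarz map onto a triangle with angles $\pi\delta_i$. This triangle is spherical, Euclidean or hyperbolic according as $\sum\delta_i$ is greater than, equal to or less than $1$. A spherical group contains no parabolic element, and a Euclidean group is reducible. So the triangle is hyperbolic. We may take $\sigma$ in $PSL_2(\mathbb R)$, with the Schwarz map taking values in the upper half-plane $\mathbb H$.

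Enlarge $Y$ and remove points so that $x:Y^\circ\to\mathbb P^1\setminus\Sigma$ is an unramified Galois cover on which $t$ omits $0,1,\infty$. Let $\Gamma'\lhd\Gamma$ be the two fundamental groups, acting on their common universal cover. Composing the Schwarz map with $t$ gives a nonconstant holomorphic map $f$ from that cover into $\mathbb H$. After conjugating $\rho'$, it satisfies

$$f\circ\gamma=\rho'(\gamma)\circ f\qquad(\gamma\in\Gamma'). \tag{12}$$

A dense group preserves at most one circle, since otherwise it would commute with the product of two different inversions. By normality, all of $\rho'(\Gamma)$ preserves $\mathbb R\cup\infty$. The common fixed point of $J_\pm$ is fixed by a parabolic element of $PSL_2(\mathbb R)$, so it lies on this circle. The involution $J_+=\rho'(\gamma_0)$ has derivative $-1$ there and therefore exchanges the two half-planes.

Consequently $g=J_+^{-1}\circ f\circ\gamma_0$ is a holomorphic map into the *lower* half-plane that also satisfies (12). The function

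$$\Phi=\log\frac{|f-g|^2}{\operatorname{Im}f\;|\operatorname{Im}g|}=\log\Big(4\cosh^2\tfrac12\operatorname{dist}_{\mathbb H}(f,\bar g)\Big)$$

is then single-valued on $Y^\circ$. Since $f-g$ has no zeros, in a local coordinate

$$\Delta\Phi=\frac{|f'|^2}{(\operatorname{Im}f)^2}+\frac{|g'|^2}{(\operatorname{Im}g)^2}. \tag{13}$$

By the Schwarz–Pick lemma, $f$ and $\bar g$ do not increase hyperbolic distances. Hence $\Phi=O(\log\log(1/|\zeta|))$ at a puncture with coordinate $\zeta$. Applying the maximum principle to $\Phi+\varepsilon\log|\zeta|$ and letting $\varepsilon\to0$ shows that $\Phi$ is bounded above there. Thus $\Phi$ extends to a subharmonic function on the compact surface $Y$, and so is constant. This contradicts (13). ∎

The second obstruction uses the finite braid orbit argument familiar from algebraic Painlevé VI solutions [14].

**Lemma 5.** *If $\beta>0$ is an eigenvalue and (8) holds, then $b$ is an algebraic number.*

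*Proof.* Choose a finite set $\Sigma\supset\{1,-1,-b,\infty\}$ such that $x:Y^\circ\to\mathbb P^1\setminus\Sigma$ is unramified and $t$ omits $0,1,\infty$ on $Y^\circ$. These data are defined over a finitely generated $\overline{\mathbb Q}$-subalgebra of $\mathbb C$. After localization, they form one fibre of an algebraic family over a smooth irreducible variety $S$. In this family the points of $\Sigma$ stay distinct, the points $1,-1,\infty$ stay fixed, $x$ remains a finite unramified cover, and $t$ omits $0,1,\infty$.

If $b$ is transcendental, the morphism $-b:S\to\mathbb C\setminus\{\pm1\}$ is nonconstant. The image of $\pi_1(S)$ then has finite index. So there is a loop in $S$, based at our fibre, along which $-b$ goes, up to homotopy, $N\ge1$ times around the circle $|x|=b$.

Extend the motion of $\Sigma$ along this loop to an isotopy of the sphere, ending in a homeomorphism $\Theta$. The isotopy lifts to the family of covers. It ends in a lift $\tilde\Theta$ of $\Theta$ to $Y^\circ$, with $t\circ\tilde\Theta$ homotopic to $t$ in $\mathbb P^1\setminus\{0,1,\infty\}$. By (8), $x^*\Theta^*\rho\cong x^*\rho$, and by (A), $\Theta^*\rho\cong\rho$.

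Relative to the four singular points, $\Theta$ is the $\pm N$-th power of the Dehn twist about a curve enclosing $[-1,1]$. Hence $(J_+,J_-,M)$ is simultaneously conjugate to $(J_+,J_-,T^{\pm N}MT^{\mp N})$.

In a suitable coordinate $J_+(w)=-w$ and $J_-(w)=1-w$, and only the identity commutes with both. So $M$ commutes with $T^N$ and fixes its fixed point. This contradicts Lemma 2. ∎

## Results.

**Theorem.** *Let $R>a>0$, let $m\in\mathbb Z$, and let $\beta>0$ be an eigenvalue of (3). Then no nonzero solution of (3), on any disc, belongs to $\mathcal C$.*

*Proof.* Otherwise Lemmas 2 and 3 give a relation (8), with $\sigma$ dense. We treat $m=0$ first and then split $m\ne0$ into two cases.

*The case $m=0$.* All exponent differences of $\rho$ are real. By (B), so are those of $\sigma$. This contradicts Lemmas 2 and 4.

*The case $m\neq0$, $k$ irrational.* The numbers $1,2i\mu,2k$ are linearly independent over $\mathbb Q$. Choose $\mathbb Q$-linear maps $\ell_1,\ell_2:\mathbb C\to\mathbb Q$ taking the values $(0,1,0)$ and $(0,0,1)$ on them. To a local system attach the rational divisor

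$$\sum_p\big(|\ell_1(\delta(p))|-|\ell_2(\delta(p))|\big)\,[p].$$

By (B), this is well defined and commutes with pull-back. For $\rho$ it equals $[-b]-[\infty]$. So the divisor of $x+b$ on $Y$ is the pull-back under $t$ of a rational divisor of degree zero. It follows that $(x+b)^N\in\mathbb C(t)$ for some $N\ge1$.

The field $\mathbb C(x)\cap\mathbb C(t)$ is then intermediate in the cyclic extension $\mathbb C(x)/\mathbb C((x+b)^N)$. It therefore equals $\mathbb C((x+b)^d)$ for some $d$. Enlarge $Y$ to be Galois over this field.

The Galois group is generated by the subgroup fixing $x$ and the subgroup fixing $t$. By (8), both preserve the isomorphism class of $x^*\rho$. By (A), $\rho$ is therefore invariant under rotation about $-b$ through $2\pi/d$. This rotation permutes the singular points $1$ and $-1$, which lie at different distances from $-b$. Hence $d=1$.

Thus $x=p(t)$ for a rational function $p$, and $\sigma\cong p^*\rho$ by (A). Now (C) gives $0=h(\sigma)\ge h(\rho)=2$, a contradiction.

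*The case $m\ne0$, $k$ rational.* By Lemma 5, $b$ is algebraic. Hence $\mu$ is a nonzero real algebraic number. The Gelfond–Schneider theorem states that $u^v$ is transcendental for algebraic $u\ne0,1$ and algebraic $v\notin\mathbb Q$ [15]. So $e^{\pi\mu}=(-1)^{-i\mu}$ is transcendental.

Choose a field automorphism $\kappa$ of $\mathbb C$ that takes $e^{\pi\mu}$ to a transcendental number of modulus one. (Simpson [16] combines transcendence with conjugation of monodromy in a similar way.) Apply $\kappa$ to the matrix entries of $\rho$ and $\sigma$, leaving the curves unchanged. Relation (8) persists. The representation $\kappa\rho$ is still dense and still contains two distinct involutions with a common fixed point.

By (B), the exponent differences of $\sigma$ lie in $\mathbb Q+i\mu\mathbb Q$. So each of its three eigenvalue ratios has a positive power that is an integer power of $e^{\pi\mu}$. The eigenvalue ratios of $\kappa\sigma$ therefore have modulus one, and its exponent differences are real. This contradicts Lemma 4. ∎

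Accidental degeneracies between different values of $|m|$ cannot produce closed forms either.

**Corollary 1.** *The restriction of any nonconstant eigenfunction of (1) to a meridian $\phi=\phi_0$ is either identically zero or lies outside $\mathcal C$.*

*Proof.* The restriction is a finite sum $\sum_{m\ge0}\chi_m$ of periodic solutions of (3) with a common $\beta>0$. The operator $r^2\big(\partial_\vartheta^2+(r'/r)\partial_\vartheta+\beta\big)$ preserves $\mathcal C$ and multiplies $\chi_m$ by $m^2$. Polynomials in this operator isolate each $\chi_m$. If the sum lies in $\mathcal C$, then so does each $\chi_m$, and the Theorem forces all of them to vanish. ∎

The Theorem also shows that the recursion (4) has the least possible length.

**Corollary 2.** *No eigenfunction of (3) with $\beta>0$ can be written on any disc as a finite sum*

$$\sum_jf_j(\vartheta)\,P_j\big(g_j(\vartheta)\big),\qquad f_j,g_j\in\mathcal C,$$

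*where each $P_j$ is a convergent power series whose coefficients obey a nontrivial two-term recursion with coefficients polynomial in the index.*

*Proof.* Split each series into residue classes modulo the step of its recursion. Apart from finitely many terms, each part is a monomial times a series ${}_pF_q$ of a monomial. The whole sum therefore lies in $\mathcal C$, contrary to the Theorem. ∎

The hypothesis $R>a$ cannot be weakened to $R\geq a$. For $R=a$ and $m=0$, equation (3) has the elementary periodic solutions $\cos\big((n+\tfrac12)\vartheta\big)/\cos(\vartheta/2)$, with $\beta=n(n+1)$ (compare [3]).

## Conclusions.

The question raised in [1] has a negative answer for the class $\mathcal C$, with no exceptional ring torus, azimuthal number or excited state. The exclusion extends from Liouvillian functions to all generalized hypergeometric, Mathieu and confluent Heun functions, nested and inverted in any way. The series method itself works with a three-term recursion for every $m$, and its eigenvalue approximations converge monotonically and geometrically. No closed-form change of variable or prefactor can shorten the recursion further.

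The class $\mathcal C$ does not take the general Heun function as a building block, since (5) is itself a Heun equation. Nor are general Lamé functions or hypergeometric functions of several variables among its generators. The Hamiltonian with a curvature potential has different exponents at $x=-b$ and is not treated here.
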